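\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,mathtools,enumerate,esint,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title[Sharp removability and exact asymptotics]{Sharp removability and exact asymptotics for singularities of nonlocal nonlinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider equations of fractional $p$-Laplace type with measurable kernels and lower-order terms. We show that the removable sets for solutions in $L^\theta$, of arbitrary sign, are exactly the null sets of the Bessel capacity $C_{sp,\theta/(\theta-p+1)}$. We also prove a B\^ocher theorem in the whole range $sp\le n$: under a one-sided bound, a solution with an isolated singularity is asymptotic to a multiple of the Green function, and the singularity is removable precisely when that multiple is zero. This settles the critical case $sp=n$ left open by Kim and Lee.
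\end{abstract}

\maketitle

\section{Introduction}

Serrin~\cite{Ser64,Ser65} proved two basic facts about singularities of equations of $p$-Laplace type. Small sets are removable for sufficiently integrable solutions, and a positive solution is comparable to the fundamental solution near a non-removable isolated singularity. Kim--Lee~\cite{KL24} carried these results over to nonlocal equations. In this paper we bring both nonlocal theorems to a sharp form.

Let $n\in\mathbb N$ and $0<s<1<p<\infty$ with $sp\le n$, and let $\Omega\subset\R^n$ be open. Put $J(z)=|z|^{p-2}z$. We work in the setting of \cite{KL24}, that is, with the equation
\begin{equation}\label{eq-main}
\cL u+b(x,u)=0,\qquad \cL u(x)=2\,\mathrm{p.v.}\int_{\R^n}J(u(x)-u(y))k(x,y)\dd y.
\end{equation}
Here $k$ and $b$ are measurable, $k$ is symmetric, and
\[
\Lambda^{-1}\le |x-y|^{n+sp}k(x,y)\le\Lambda,\qquad |b(x,z)|\le b_1(x)|z|^{p-1}+b_2(x),
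\]
where $b_1,b_2\in L^{n/(sp-\varepsilon)}(\Omega)$ for some $\varepsilon\in(0,sp)$.

The first theorem characterizes removable sets. Weak solutions and the Bessel capacity $C_{sp,r}$ are recalled in Section~\ref{sec-prelim}.

\begin{theorem}\label{thm-rem}
Let $p-1<\theta<\infty$ and $r=\theta/(\theta-p+1)$, and let $E$ be relatively closed in $\Omega$.
\begin{enumerate}[\upshape(a)]
\item Suppose that $C_{sp,r}(E)=0$. If $u\in L^\theta_{\mathrm{loc}}(\Omega)$ is a weak solution of \eqref{eq-main} in $\Omega\setminus E$, then $u$ is a weak solution in $\Omega$, and it has a representative that is continuous there.
\item Suppose that $C_{sp,r}(E)>0$ and that $\Omega$ is bounded. Then, for every kernel $k$ as above, there is a nonnegative $u\in L^\theta(\Omega)$ which is a weak solution of $\cL u=0$ in $\Omega\setminus E$ but not in $\Omega$.
\end{enumerate}
\end{theorem}

For comparison put $q=pr$, so that $\theta=q(p-1)/(q-p)$. Theorem~1.1 of \cite{KL24} assumes that $u\in L^{(1+\delta)\theta}$ for some $\delta>0$, and that $E$ has zero $W^{t,q}$-capacity for some $t>s$. The second assumption forces the Hausdorff dimension of $E$ to be strictly less than $n-sq$. In contrast, every set of finite $(n-sq)$-dimensional Hausdorff measure is null for $C_{sp,r}$; see \cite[Section~5.1]{AH96}. Thus Theorem~\ref{thm-rem} removes both losses, and by (b) its condition on $E$ cannot be weakened. For instance, a smooth compact submanifold of dimension $d<n-sp$ is removable exactly when
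\[
\theta\ge \frac{(n-d)(p-1)}{n-d-sp}.
\]
In the remaining case $\theta=\infty$, the condition in \cite{KL24} is already sharp, as shown by Bj\"orn--Bj\"orn--Kim~\cite{BBK25}.

We turn to isolated singularities. Let
\[
\tau=\frac{n-sp}{p-1},\qquad
\Gamma(x)=\begin{cases}|x|^{-\tau}&\text{if }sp<n,\\ -\log|x|&\text{if }sp=n.\end{cases}
\]
For a measurable kernel the exact profile of a singularity depends on $\cL$. We call a nonnegative $G\in L^{p-1}(\R^n)$ a \emph{Green function} if it vanishes outside $B_1$, is bounded outside each neighborhood of $0$, has $\min\{G,N\}\in W^{s,p}(\R^n)$ for all $N>0$, and satisfies $\cL G=\delta_0$ in $B_1$ in the sense of distributions. The symbol $\eqsim$ denotes two-sided comparability.

\begin{theorem}\label{thm-iso}
Let $sp\le n$. There is exactly one Green function $G$, and $G\eqsim\Gamma$ near $0$. Let $0\in\Omega$, and let $u$ be a weak solution of \eqref{eq-main} in $\Omega\setminus\{0\}$ such that $u\ge-C\Gamma$ near $0$ for some constant $C$. Then the following hold.
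\begin{enumerate}[\upshape(a)]
\item The limit $\gamma=\lim_{x\to0}u(x)/G(x)$ exists and is finite.
\item We have $b(\cdot,u)\in L^1_{\mathrm{loc}}(\Omega)$, and $\cL u+b(x,u)=|\gamma|^{p-2}\gamma\,\delta_0$ in $\Omega$ in the sense of distributions.
\item The singularity is removable if and only if $\gamma=0$.
\item Suppose that $b=0$ and that $\int_{\R^n\setminus B_R}|u(y)||y|^{-n-sp}\dd y<\infty$ for all $R>0$; the latter is automatic if $p\ge2$. Then $u-\gamma G$ is bounded near $0$.
\end{enumerate}
\end{theorem}

The one-sided bound cannot be dropped, as $\partial_1\Gamma$ shows for the fractional Laplacian with $s>1/2$.

\begin{corollary}\label{cor}
Let $sp\le n$ and $0\in\Omega$, and let $u$ be a weak solution of \eqref{eq-main} in $\Omega\setminus\{0\}$.
\begin{enumerate}[\upshape(i)]
\item If $u$ is bounded below near $0$, then the singularity is removable or $u\eqsim\Gamma$ near $0$.
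\item If $u=o(\Gamma)$ at $0$, then the singularity is removable.
\item If $k(x,y)=|x-y|^{-n-sp}$ and $u\ge-C\Gamma$ near $0$, then $u/\Gamma$ has a finite limit $c$ at $0$. Under the assumptions of Theorem~\ref{thm-iso}\textup{(d)}, $u=c\Gamma+O(1)$.
\end{enumerate}
\end{corollary}

For $sp<n$, part (i) is \cite[Theorem~1.3]{KL24}. For $sp=n$, only the upper bound was obtained there, and the positivity of the mass at the origin was conjectured before \cite[Lemma~5.7]{KL24}. Theorem~\ref{thm-iso} proves this conjecture. Part (ii) contains \cite[Corollaries~1.2 and~1.4]{KL24}, which require $sp<n$ and either a power gain or boundedness from one side.

We now describe related work. For linear equations with smooth coefficients, the link between $L^\theta$-removability and Bessel capacities is classical and rests on duality \cite[Section~2.7]{AH96}. The capacity $C_{p,\theta/(\theta-p+1)}$ appears in the removability theorem of Phuc--Verbitsky~\cite{PV08} for nonnegative solutions of $-\Delta_pu=u^\theta$, which uses Wolff potentials. Nonlocal Wolff potential estimates are due to Kuusi--Mingione--Sire~\cite{KMS15}, Kim--Lee--Lee~\cite{KLL23,KLL24} and Nguyen--Ok--Song~\cite{NOS24}. Theorem~\ref{thm-rem}(b) is an application of those estimates, and the existence and order of growth of $G$ also belong to that theory. Part (a) needs a different method, because a sign-changing solution need not generate a measure on $E$.

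For the $p$-Laplacian, exact asymptotics were found by Kichenassamy--V\'eron~\cite{KV86}. Linear nonlocal B\^ocher theorems were proved by Li--Wu--Xu~\cite{LWX18}, by Klimsiak~\cite{Kli25} and, for measurable kernels, by Kim--Lee~\cite{KL25}. Garofalo~\cite{Gar26} recently treated local equations on Carnot groups in the subcritical range. Building on unpublished notes with Danielli, he tests the equations for two solutions $u,v$ with $u/v$ and $(u/v)^p/p$. Lemma~\ref{lem-quot} below is a nonlocal form of that argument, arranged to cover also the critical case, lower-order terms and changes of sign.

The main new tool is a Caccioppoli estimate that works at many scales at once (Lemma~\ref{lem-multi}). Its test function is a sum over the balls of a weighted cover of $E$, and each summand truncates $u$ at the size that $u$ has on its own ball. The resulting constant does not depend on how the balls overlap. Frostman's lemma then gives an alternative: either the flux of $u$ into $E$ vanishes, or $E$ carries a measure controlled by a maximal function of $u$. The capacity assumption excludes the second case. For Theorem~\ref{thm-iso} we work on level sets of $\Gamma$, which allows us to treat $sp<n$ and $sp=n$ together.

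Section~\ref{sec-prelim} fixes notation and recalls known results, and Section~\ref{sec-reg} contains the regularity estimates. Theorem~\ref{thm-rem} is proved in Section~\ref{sec-rem}, and Theorem~\ref{thm-iso} and Corollary~\ref{cor} in Section~\ref{sec-iso}.

\section{Preliminaries}\label{sec-prelim}

We write $\dd\nu=k(x,y)\dd x\dd y$, $A^2=A\times A$ and $p'=p/(p-1)$. For a function $v$ we put
\[
Dv=v(x)-v(y),\qquad v_\wedge=\min\{v(x),v(y)\},\qquad v_\vee=\max\{v(x),v(y)\},
\]
\[
T_Nv=\max\{-N,\min\{v,N\}\},\qquad [v]_A^p=\iint_{A^2}\frac{|Dv|^p}{|x-y|^{n+sp}}\dd x\dd y.
\]
Balls are open, and $cB$ is the concentric dilate of $B$. We fix
\[
a=\frac{n-sp+\varepsilon}{n}\in(0,1),\qquad a_0=a-\frac{\varepsilon}{2n},
\]
so that $n/(sp-\varepsilon)$ and $1/a$ are conjugate exponents.

\subsection{Functional inequalities}

If $v\ge0$, then $D(vw)=v_\wedge Dw+w(z)Dv$, where $z\in\{x,y\}$ is a point at which $v$ is larger. Hence, for $v\ge0$,
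\begin{equation}\label{eq-prod}
|D(vw)-v_\wedge Dw|\le|Dv|\sup_{\{v>0\}}|w|,\qquad
|D(v^p)|\le C\big(v_\wedge^{p-1}|Dv|+|Dv|^p\big),
\end{equation}
where the second bound is the mean value theorem. We also use the standard estimate
\begin{equation}\label{eq-J}
|J(z+h)-J(z)|\eqsim(|z|+|h|)^{p-2}|h|.
\end{equation}
Distinguishing whether or not $|h|/|z|$ is small, we deduce for each $\kappa>0$ that
\begin{align}
|h|^{p-1}&\le\kappa|z|^{p-1}+C_\kappa|J(z+h)-J(z)|,\label{eq-J1}\\
|J(z+h)-J(z)|&\le\kappa|z|^{p-1}+C_\kappa|h|^{p-1}.\label{eq-J2}
\end{align}

For a ball $B$, the space $W^{s,p}(B)$ embeds into $L^{np/(n-sp)}(B)$ if $sp<n$ \cite{DNPV12}, and into the Orlicz space $\exp L^{p'}(B)$ if $sp=n$ \cite{Pee66}. In both cases it embeds into $L^{p/a_0}(B)$. Since $|T_Nv|^p\le N|v|^{p-1}$, Chebyshev's inequality gives the following.

\begin{lemma}\label{lem-level}
Let $v\in L^{p-1}(B)$ and $[T_Nv]_B^p\le FN$, where $F,N\ge1$. Then $m_N=|B\cap\{|v|\ge N\}|$ satisfies
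\[
m_N^{a_0}\le CFN^{1-p},\qquad
m_N\le\begin{cases}C(FN^{1-p})^{n/(n-sp)}&\text{if }sp<n,\\ C\exp(-cF^{-1/(p-1)}N)&\text{if }sp=n.\end{cases}
\]
The constants depend only on $n,s,p,\varepsilon,B$ and a bound for $\int_B|v|^{p-1}$.
\end{lemma}

To a ball $Q=B_\ell(z)$ we attach the functions
\[
\psi_Q(x)=(1+|x-z|/\ell)^{-n-sp},\qquad d_Q(x,y)=\min\{1,|x-y|/\ell\}.
\]

\begin{lemma}\label{lem-psi}
With $C=C(n,s,p,\Lambda)$, we have $(\psi_Q)_\vee\le C(\psi_Q)_\wedge$ where $d_Q<1$. Moreover,
\[
|D\psi_Q|\le C(\psi_Q)_\vee d_Q,\qquad \int_{\R^n}(\psi_Q)_\vee\, d_Q^p\,k(x,y)\dd y\le C\ell^{-sp}\psi_Q(x).
\]
\end{lemma}

\begin{proof}
By scaling let $Q=B_1$. The first two claims hold because $\log\psi_Q$ is Lipschitz. The integral over $|x-y|<1$ is at most $C\psi_Q(x)$, and the rest is at most $C\psi_Q(x)+C\psi_Q*\psi_Q(x)$. Finally, $\psi_Q*\psi_Q\le C\psi_Q$, since $\psi_Q\in L^1$ and $\max\{|y|,|x-y|\}\ge|x|/2$.
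\end{proof}

\subsection{Weak solution}

Let $\cE(u,\varphi)=\iint J(Du)D\varphi\dd\nu$. A \emph{weak solution} of \eqref{eq-main} in an open set $O$ is a function $u\in W^{s,p}_{\mathrm{loc}}(O)$ with $\int_{\R^n}|u|^{p-1}\psi_{B_1}<\infty$ such that
\[
\cE(u,\varphi)+\int b(x,u)\varphi\dd x=0\quad\text{for all }\varphi\in C_c^\infty(O).
\]
Every $\varphi\in W^{s,p}$ with compact support in $O$ is then an admissible test function \cite[Proposition~2.6]{KL24}. Weak solutions have locally H\"older continuous representatives \cite[Theorem~3.7]{KL24}, which we always use. An identity in the sense of distributions means that $\cE(u,\varphi)$ converges absolutely for smooth test functions and takes the indicated value.

It is convenient to write the equation as
\begin{equation}\label{eq-f}
\cL u=f,\qquad |f|\le V(1+|u|^{p-1}),\qquad V\in L^{n/(sp-\varepsilon)}.
\end{equation}
This is again of the form \eqref{eq-main}, with $b(x,z)=-f(x)(1+|z|^{p-1})/(1+|u(x)|^{p-1})$.

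\begin{lemma}\label{lem-loc}
Let $u$ be a weak solution of \eqref{eq-main} in $\Omega\setminus E$, and let $2B\Subset\Omega$. Then $\tilde u=u\one_{2B}$ solves an equation of the form \eqref{eq-f} in $B\setminus E$. Moreover, for bounded $\varphi$ supported in $B$,
\[
\cE(\tilde u,\varphi)-\int f\varphi=\cE(u,\varphi)+\int b(x,u)\varphi
\]
whenever the integrals on one side converge absolutely.
\end{lemma}

\begin{proof}
Take $f(x)=-b(x,u(x))+2\int_{\R^n\setminus2B}\big(J(u(x))-J(Du)\big)k(x,y)\dd y$. For $x\in B$ the integral is bounded by $C(1+|u(x)|^{p-1})$.
\end{proof}

\subsection{Bessel capacity}

Let $\mathcal G_{sp}$ be the Bessel kernel of order $sp$, and let
\[
C_{sp,r}(E)=\inf\{\|h\|_{L^r}^r: h\ge0,\ \mathcal G_{sp}*h\ge1\text{ on }E\}.
\]
We recall three facts from \cite[Chapter~2]{AH96}. The capacity is countably subadditive. Points have positive capacity exactly when $spr>n$. A compact set has positive capacity exactly when it supports a nonzero measure $\mu\ge0$ with $\mathcal G_{sp}*\mu\in L^{r'}(\R^n)$. In Theorem~\ref{thm-rem} we have $r'=\theta/(p-1)$.

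For a measure $\mu\ge0$ put
\[
\mathbf M\mu(x)=\sup_{0<\ell<1}\frac{\mu(B_\ell(x))}{\ell^{n-sp}},\qquad
\mathbf W\mu(x)=\int_0^1\Big(\frac{\mu(B_\ell(x))}{\ell^{n-sp}}\Big)^{\frac1{p-1}}\frac{\dd\ell}{\ell}.
\]
If $sp<n$ and $p-1<\theta<\infty$, the inequalities of Muckenhoupt--Wheeden and Wolff give
\begin{equation}\label{eq-MW}
\|\mathcal G_{sp}*\mu\|_{L^{\theta/(p-1)}(\R^n)}\eqsim\|\mathbf M\mu\|_{L^{\theta/(p-1)}(\R^n)}\eqsim\|\mathbf W\mu\|_{L^\theta(\R^n)}^{p-1};
\end{equation}
see \cite[Section~3.6]{AH96} and \cite[Theorem~2.3]{BVNV14}.

\section{Regularity estimates}\label{sec-reg}

\subsection{Caccioppoli-type estimates}

Given $q>p-1$, $u\in L^q(\R^n)$ and a ball $Q$ of radius $\ell$, we set
\begin{equation}\label{eq-H}
\lambda_Q=1+\Big(\ell^{-n}\int_{\R^n}|u|^q\psi_Q\Big)^{1/q},\qquad H(Q)=\ell^{n-sp}\lambda_Q^{p-1}.
\end{equation}

\begin{lemma}\label{lem-multi}
Let $B$ be a ball and $E$ a relatively closed subset. Let $u\in L^q(\R^n)$, $q>p-1$, be a weak solution of \eqref{eq-f} in $B\setminus E$ with $f\in L^1(B)$. Let $Q_1,\dots,Q_m$ be balls and $c_1,\dots,c_m>0$ numbers such that
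\[
\sum_{i=1}^mc_i\one_{Q_i}\ge1\ \text{ on }E\cap\overline{\tfrac34B},\qquad S\coloneqq\sum_{i=1}^mc_iH(Q_i)\le1.
\]
Put $\psi_i=2^{n+sp}c_i\psi_{Q_i}$, $\Psi=\sum_{i=1}^m\psi_i$ and $\chi=(1-\Psi)_+^p$. Then $\chi$ vanishes near $E\cap\overline{\frac34B}$, and
\[
\iint_{(\frac12B)^2}|Du|^{p-1}|D\chi|\dd\nu\le CS^{1/p},
\]
where $C$ does not depend on $m$, the balls $Q_i$ or the numbers $c_i$.
\end{lemma}

\begin{proof}
The first claim holds since $\Psi$ is continuous and $\Psi>1$ on $E\cap\overline{\frac34B}$. Add the index $i=0$ by setting $Q_0=B$, $c_0=1$ and $\psi_0=\psi_B$. Fix $\zeta\in C_c^\infty(\frac34B)$ with $0\le\zeta\le1$ and $\zeta=1$ on $\frac12B$, and let
\[
\eta=(\zeta-\Psi)_+.
\]
Then $\eta$ is Lipschitz with compact support in $B\setminus E$, and $\eta^p=\chi$ on $\frac12B$. The overlap of the balls is controlled by
\begin{equation}\label{eq-overlap}
\sum_{i=0}^m\psi_i\le2\quad\text{on }\{\eta>0\}.
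\end{equation}

Write $\lambda_i=\lambda_{Q_i}$, $d_i=d_{Q_i}$, $\omega_i=(\psi_i)_\vee d_i$ and $U=|u|_\vee$. We have $|D\psi_i|\le C\omega_i$ by Lemma~\ref{lem-psi}, and $|D\zeta|\le C\omega_0$ because $\psi_0\ge c$ on $B$. Define $\sigma>0$ by $q=(1+\sigma)(p-1)$, and let $g_i$ be the odd function with
\[
g_i'(z)=\sigma\lambda_i^\sigma(\lambda_i+|z|)^{-1-\sigma}.
\]
Then $|g_i|\le1$ and $J(Du)\,D(g_i(u))\ge g_i'(U)|Du|^p$. Also,
\begin{equation}\label{eq-gi}
g_i'(U)^{1-p}=\sigma^{1-p}\lambda_i^{p-1-q}(\lambda_i+U)^q\ge c|Du|^{p-1}.
\end{equation}
Set
\[
X_i=\eta_\wedge^p(\psi_i)_\wedge\, g_i'(U)|Du|^p,\qquad Y_i=(\psi_i)_\vee\, d_i^p\,g_i'(U)^{1-p}.
\]
Let $\ell_i$ be the radius of $Q_i$. By symmetry, \eqref{eq-gi} and Lemma~\ref{lem-psi},
\begin{equation}\label{eq-Y}
\iint Y_i\dd\nu\le C\lambda_i^{p-1-q}\ell_i^{-sp}\int(\lambda_i+|u|)^q\psi_i\dd x\le Cc_iH(Q_i).
\end{equation}

\emph{Step 1: pointwise bounds.} For $0<\kappa\le1$,
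\begin{equation}\label{eq-young}
\eta_\wedge^{p-1}|Du|^{p-1}\omega_i\le\kappa X_i+C\kappa^{1-p}Y_i.
\end{equation}
If $d_i<1$, this is Young's inequality together with $(\psi_i)_\vee\le C(\psi_i)_\wedge$. If $d_i=1$, it follows from \eqref{eq-gi}.

Let $I=\{0,\dots,m\}$. For $(x,y)\in(\frac12B)^2$, where $D\zeta=0$, we also allow $I=\{1,\dots,m\}$. In both cases $|D\eta|\le C\sum_I\omega_i$. We claim that
\begin{equation}\label{eq-etap}
|D\eta|^p\le C\sum_{i\in I}(\psi_i)_\vee d_i^p.
\end{equation}
By symmetry we may assume $\eta(x)>0$. Split $\sum_I\omega_i=P+P'$, where $P$ collects the indices with $d_i<1$. Then $P\le C\sum_I\psi_i(x)d_i$, so H\"older's inequality and \eqref{eq-overlap} give $P^p\le C\sum_I\psi_i(x)d_i^p$. As $|D\eta|\le1$, we have $|D\eta|^p\le C(P^p+P')$. Since $d_i=1$ in every term of $P'$, this proves \eqref{eq-etap}.

Combining \eqref{eq-prod}, \eqref{eq-gi}, \eqref{eq-young} and \eqref{eq-etap}, we get
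\begin{equation}\label{eq-key}
|Du|^{p-1}|D(\eta^p)|\le C\sum_{i\in I}(\kappa X_i+\kappa^{1-p}Y_i).
\end{equation}

\emph{Step 2: testing the equation.} Let $h=\sum_{i=0}^m\psi_ig_i(u)$. The function $\varphi=\eta^ph$ is admissible, and $|h|\le2$ on $\{\eta>0\}$ by \eqref{eq-overlap}. Apply \eqref{eq-prod} to $\eta^ph$ and then to each $\psi_ig_i(u)$. This gives
\[
J(Du)D\varphi\ge\sum_{i=0}^mX_i-C|Du|^{p-1}\Big(\eta_\wedge^p\sum_{i=0}^m\omega_i+|D(\eta^p)|\Big)\ge\frac12\sum_{i=0}^mX_i-C\sum_{i=0}^mY_i,
\]
where the last step uses \eqref{eq-young} and \eqref{eq-key} with a small fixed $\kappa$. Integrating and using \eqref{eq-Y}, we find
\[
\sum_{i=0}^m\iint X_i\dd\nu\le C\big(\|f\|_{L^1(B)}+H(B)+1\big).
\]
Now integrate \eqref{eq-key} over $(\frac12B)^2$ with $I=\{1,\dots,m\}$. The result is at most $C(\kappa+\kappa^{1-p}S)$, and we choose $\kappa=S^{1/p}$.
\end{proof}

The next lemma says that a set which receives no flux is removable.

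\begin{lemma}\label{lem-flux}
Let $u\in L^\theta(B)$, where $a\theta>p-1$, be a weak solution of \eqref{eq-f} in $B\setminus E$. Suppose there are Lipschitz functions $0\le\chi_j\le1$, each vanishing near $E\cap B$, such that $\chi_j\to1$ a.e.\ in $B$ and
\[
\iint_{B^2}|Du|^{p-1}|D\chi_j|\dd\nu\to0.
\]
Then $u$ is a weak solution in $B$.
\end{lemma}

\begin{proof}
Let $p-1<q\le a\theta$, $\beta=q-p+1$ and $l>1$. Let $g$ be the odd function with
\[
g'(z)=(1+|z|)^{\beta-1}\min\{1,l/(1+|z|)\}^{\beta p'}.
\]
It is bounded and Lipschitz. With constants independent of $l$,
\[
|g(z)|\le C\min\{1+|z|,l\}^\beta,\qquad |g(z)|^pg'(z)^{1-p}\le C(1+|z|)^q.
\]
Let $U=|u|_\vee$. At least a quarter of the interval between $u(x)$ and $u(y)$ lies in $\{U/2\le|z|\le U\}$. Hence $J(Du)D(g(u))\ge cg'(U)|Du|^p$. Let $\zeta\in C_c^\infty(B)$ with $0\le\zeta\le1$, and put $h=\zeta^pg(u)$. By \eqref{eq-prod} and Young's inequality,
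\[
J(Du)Dh\ge c\,\zeta_\wedge^pg'(U)|Du|^p-C(1+U)^q|D\zeta|^p.
\]

Test the equation with $\chi_jh$. The pairs outside $B^2$ contribute at most $C\int_B(1+|u|)^q$ in absolute value, with $C$ depending on $\zeta$ and $u$. Using \eqref{eq-prod} on $B^2$, we obtain
\[
\iint_{B^2}(\chi_j)_\wedge\zeta_\wedge^pg'(U)|Du|^p\dd\nu\le C\int_B(1+V)(1+|u|)^q+Cl^\beta\iint_{B^2}|Du|^{p-1}|D\chi_j|\dd\nu.
\]
The first term on the right is finite since $q\le a\theta$. Let $j\to\infty$ and then $l\to\infty$. Fatou's lemma yields
\begin{equation}\label{eq-moser}
\iint_{B^2}\zeta_\wedge^p(1+U)^{q-p}|Du|^p\dd\nu<\infty.
\end{equation}
Thus $(1+|u|)^{q/p}\in W^{s,p}_{\mathrm{loc}}(B)$, and so $u\in L^{q/a_0}_{\mathrm{loc}}(B)$. Taking $q=a\theta$, we see that the hypotheses hold on every smaller concentric ball with $\theta$ replaced by $\theta a/a_0$. After finitely many steps we may take $q=p$ in \eqref{eq-moser}. Therefore $u\in W^{s,p}_{\mathrm{loc}}(B)$.

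Finally, test with $\chi_j\varphi$ for $\varphi\in C_c^\infty(B)$, and write $D(\chi_j\varphi)=\chi_j(x)D\varphi+\varphi(y)D\chi_j$ on $B^2$. The term with $D\chi_j$ tends to zero by hypothesis. All other terms converge by dominated convergence, and we get $\cE(u,\varphi)=\int f\varphi$.
\end{proof}

\subsection{Interior regularity estimates}

We record known estimates in the form in which they are used.

\begin{lemma}\label{lem-sup}
Let $u$ be a weak solution of \eqref{eq-f} in a ball $Q$ of radius $\ell\le1$. Then
\[
\sup_{\frac12Q}|u|+\ell^\alpha[u]_{C^\alpha(\frac12Q)}\le C+C\Big(\ell^{-n}\int_{\R^n}|u|^{p-1}\psi_Q\Big)^{1/(p-1)},
\]
where $C$ and $\alpha>0$ depend only on $n,s,p,\Lambda,\varepsilon$ and a bound for the norm of $V$.
\end{lemma}

\begin{proof}
By scaling let $Q=B_1$, and put $T^{p-1}=\int|u|^{p-1}\psi_Q$. By \cite[Lemma~3.6]{KL24} and \cite[Theorems~6.2 and~6.4]{Coz17}, for $B_{4\rho}(x)\Subset B_1$,
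\[
\sup_{B_\rho(x)}|u|+\rho^\alpha[u]_{C^\alpha(B_\rho(x))}\le C\Big(\fint_{B_{4\rho}(x)}|u|^p\Big)^{\frac1p}+C\Big(\rho^{sp}\int_{|y-x|>\rho}\frac{|u(y)|^{p-1}}{|x-y|^{n+sp}}\dd y\Big)^{\frac1{p-1}}+C.
\]
Let $d(x)=\frac34-|x|$ and $Z=\sup_{B_{3/4}}d^{n/(p-1)}|u|<\infty$. The choice $\rho=d(x)/8$ gives $Z\le CZ^{1/p}T^{1/p'}+C(T+1)$, so $Z\le C(T+1)$. Applying the display again, with a small fixed $\rho$, bounds the H\"older seminorm.
\end{proof}

Next, let $v\ge0$ on $\R^n$ be a weak solution of $\cL v=0$ in $B_1\setminus\{0\}$. The Harnack inequality \cite[Theorem~3.8]{KL24} and the weak Harnack inequality in a punctured ball \cite[Lemma~5.2]{KL24} give, for some $p_0>0$ and all $0<|z|\le1/4$,
\begin{equation}\label{eq-harnack}
v(z)\le C\inf_{B_{|z|/4}(z)}v\le C\Big(\fint_{B_{2|z|}}v^{p_0}\Big)^{1/p_0}\le C\inf_{B_{2|z|}\setminus\{0\}}v.
\end{equation}

\section{Removable singularity}\label{sec-rem}

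We need Frostman's lemma for weighted covers. The proof is Howroyd's; see \cite[Chapter~8]{Mat95}.

\begin{lemma}\label{lem-frost}
Let $K\ne\emptyset$ be compact, and let $H$ be a finite nonnegative function on balls of radius at most $1$. For $\phi\in C(K)$, let $P(\phi)$ be the infimum of $\sum c_iH(Q_i)$ over finite families of such balls with $c_i>0$ and $\sum c_i\one_{Q_i}\ge\phi$ on $K$. Then there is a measure $\mu\ge0$ on $K$ with $\mu(K)=P(1)$ and $\mu(Q)\le H(Q)$ for all such balls $Q$.
\end{lemma}

\begin{proof}
The functional $P$ is finite and sublinear, and it vanishes on nonpositive functions. By the Hahn--Banach theorem there is a linear functional below $P$ that agrees with $P$ at $1$. It is positive, hence given by a measure $\mu$. If $0\le\phi\le\one_Q$, then $\int\phi\dd\mu\le H(Q)$. Since $Q$ is open, $\mu(Q)\le H(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rem}\textup{(a)}]
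We may assume $E\neq\emptyset$. Then $spr\le n$, which means that $sp<n$ and $\theta\ge n(p-1)/(n-sp)$. In particular $a\theta>p-1$.

Let $B$ be a ball centered on $E$ with $2B\Subset\Omega$. By a partition of unity it suffices to show that $u$ is a weak solution in $\frac12B$. By Lemma~\ref{lem-loc} we may assume that $u\in L^\theta(\R^n)$ has bounded support and solves \eqref{eq-f} in $B\setminus E$. H\"older's inequality gives $f\in L^1(B)$.

Fix $q\in(p-1,\theta)$. Apply Lemma~\ref{lem-frost} to $K=E\cap\overline{\frac34B}$ and the function $H$ in \eqref{eq-H}. With $\mathcal M$ the Hardy--Littlewood maximal operator, the resulting measure satisfies
\[
\mathbf M\mu(z)\le\sup_{0<\ell<1}\lambda_{B_\ell(z)}^{p-1}\le C\big(1+\mathcal M(|u|^q)(z)\big)^{(p-1)/q}.
\]
Since $\theta/q>1$ and $\mathbf M\mu$ has bounded support, $\mathbf M\mu\in L^{\theta/(p-1)}(\R^n)$. By \eqref{eq-MW}, $\mathcal G_{sp}*\mu\in L^{r'}$. As $C_{sp,r}(K)=0$, it follows that $\mu=0$, that is, $P(1)=0$.

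So there are weighted covers of $K$ whose sums $S_j=\sum c_iH(Q_i)$ tend to zero. Let $\Psi_j$ and $\chi_j$ be the corresponding functions of Lemma~\ref{lem-multi}. The radii are at most $1$ and $\lambda_Q\ge1$, so $\int\Psi_j\le CS_j$. Thus $\chi_j\to1$ a.e.\ along a subsequence. By Lemma~\ref{lem-multi}, we can apply Lemma~\ref{lem-flux} in $\frac12B$.
\end{proof}

For the converse, and for the Green function, we use the usual approximation scheme for measure data; compare \cite{KMS15,NOS24}. We include the proof in order to cover $sp=n$ and $n=1$.

\begin{lemma}\label{lem-exist}
Let $\mu\ge0$ be a finite measure with compact support $K$ in a ball $B$. There is a function $0\le v\in L^{p-1}(\R^n)$, vanishing outside $B$ and bounded outside each neighborhood of $K$, such that $[T_Nv]_{\R^n}^p\le CN$ for all $N>0$ and $\cL v=\mu$ in $B$ in the sense of distributions. In particular, $v$ is a weak solution of $\cL v=0$ in $B\setminus K$.
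\end{lemma}

\begin{proof}
Let $\mu_j$ be mollifications of $\mu$, and let $X$ be the space of functions in $W^{s,p}(\R^n)$ that vanish outside $B$. Minimization gives $0\le v_j\in X$ with $\cE(v_j,\varphi)=\int\varphi\dd\mu_j$ for all $\varphi\in X$. Testing with $T_Nv_j$ gives $[T_Nv_j]^p_{\R^n}\le CN$. The Poincar\'e and Sobolev inequalities then give $|\{v_j\ge N\}|^{a_0}\le CN^{1-p}$.

Fix $\sigma>0$ with $q=(1+\sigma)(p-1)<(p-1)/a_0$. Each sequence $(T_Nv_j)_j$ is precompact in $L^p$. Hence, along a subsequence, $v_j\to v$ a.e.\ and $v_j^q\to v^q$ in $L^1$. The bound on the truncations passes to $v$.

Testing with $1-(1+v_j)^{-\sigma}$ gives $\iint(1+(v_j)_\vee)^{-1-\sigma}|Dv_j|^p\dd\nu\le C$. So for $\varphi\in C_c^\infty(B)$ and every measurable $Z\subset\R^{2n}$,
\[
\iint_Z|Dv_j|^{p-1}|D\varphi|\dd\nu\le C\Big(\iint_Z\big(1+v_j(x)^q+v_j(y)^q\big)|D\varphi|^p\dd\nu\Big)^{1/p}.
\]
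The integrands on the right converge in $L^1(\nu)$. Vitali's theorem therefore yields $\cE(v,\varphi)=\int\varphi\dd\mu$.

By Lemma~\ref{lem-sup}, on each compact subset of $B\setminus K$ the $v_j$ are uniformly bounded for large $j$. Take balls $K\subset B'\Subset B''\Subset B$, and let $N$ exceed the bound on $B''\setminus B'$. Test with $\varphi=(v_j-N)_+\one_{\R^n\setminus B'}$, which vanishes in $B''$. Pairs with both points outside $B'$ contribute a nonnegative amount. Hence
\[
0\ge\int\varphi(x)\int_{B'}J(N-v_j(y))k(x,y)\dd y\dd x\ge(cN^{p-1}-C)\int\varphi.
\]
Thus $v_j\le N$ outside $B'$ for a large $N$ independent of $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rem}\textup{(b)}]
Some compact $K\subset E$ has positive capacity, so it supports a measure $\mu\ne0$ with $\mathcal G_{sp}*\mu\in L^{r'}$. Apply Lemma~\ref{lem-exist} in a ball containing the $2$-neighborhood of $\Omega$. The function $v$ solves $\cL v=0$ in $\Omega\setminus E$ but not in $\Omega$. It remains to check that $v\in L^\theta(\Omega)$. If $sp=n$, this follows from Lemma~\ref{lem-level}.

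Let $sp<n$. The approximations $v_j$ are nonnegative supersolutions. The Wolff potential estimate \cite[Theorem~1.1]{KLL24} (see also \cite{KLL23}) states that, for a.e.\ $x\in\Omega$,
\[
v_j(x)\le C\,\mathbf W\mu_j(x)+C\inf_{B_{1/2}(x)}v_j+C\Big(\int_{|y-x|>1/2}\frac{v_j(y)^{p-1}}{|x-y|^{n+sp}}\dd y\Big)^{1/(p-1)}.
\]
The last two terms are uniformly bounded, and $\|\mathcal G_{sp}*\mu_j\|_{L^{r'}}\le\|\mathcal G_{sp}*\mu\|_{L^{r'}}$. We conclude by \eqref{eq-MW} and Fatou's lemma.
\end{proof}

\section{Isolated singularity}\label{sec-iso}

Put $\Gamma_1=\max\{\Gamma,1\}$. For $M\ge L\ge4$ let
\[
\eta_M=\min\{1,(\Gamma/M-1)_+\},\qquad A_{M,L}=\{M/L<\Gamma<LM\}.
\]
The function $\eta_M$ is Lipschitz and equals $1$ near $0$, and its support shrinks to $\{0\}$ as $M\to\infty$. Wherever $D\eta_M\ne0$, we have $\Gamma_\vee>M$ and $\Gamma_\wedge<2M$.

\begin{lemma}\label{lem-cut}
There are $C,\beta>0$, independent of $M$ and $L$, such that
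\[
\iint_{\R^{2n}\setminus A_{M,L}^2}(\Gamma_1)_\vee^{p-1}|D\eta_M|\dd\nu\le CL^{-\beta},\qquad
\iint(\Gamma_1)_\vee^{p-1}|D\eta_M|^p\dd\nu\le C.
\]
In particular, $[\eta_M]_{\R^n}\le CM^{-1/p'}$.
\end{lemma}

\begin{proof}
Let $N\ge1$ and $N'\ge2N$. If $\Gamma(x)\ge N'$ and $\Gamma(y)\le N$, then $|x-y|\ge c|y|$. Hence
\[
\int_{\{\Gamma\ge N'\}}\int_{\{\Gamma\le N\}}\frac{\Gamma(x)^{p-1}}{|x-y|^{n+sp}}\dd y\dd x\le
\begin{cases}C(N/N')^{sp/\tau}&\text{if }sp<n,\\ C(N')^{p-1}e^{-n(N'-N)}\le CN/N'&\text{if }sp=n.\end{cases}
\]
The choices $(N,N')=(2M,LM)$ and $(M/L,M)$ give the first estimate.

For the second it remains to integrate over $A_{M,4}^2$, where the integrand is at most $CM^{-1}|D\Gamma|^p$. So we need $[\Gamma]^p_{A_{M,4}}\le CM$. For $sp<n$ this follows by scaling. For $sp=n$ it follows from $\int_{\R^n}|D\Gamma|^p|x-y|^{-2n}\dd y=C|x|^{-n}$.
\end{proof}

Let $R\le1/12$, and fix $\zeta\in C_c^\infty(B_{2R})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_R$. We work under the following assumption.
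\begin{itemize}
\item[(S)] The function $u$ is a weak solution of \eqref{eq-f} in $B_{2R}\setminus\{0\}$. It has bounded support, is bounded outside each neighborhood of $0$, and satisfies $u\ge-C\Gamma_1$.
\end{itemize}
Every Green function satisfies (S). By Lemma~\ref{lem-loc}, so does $u\one_{B_{4R}}$ if $u$ is as in Theorem~\ref{thm-iso} and $R$ is small. From now on constants may depend on $u$ and $R$. Since $\zeta$ is constant near $0$, we have
\begin{equation}\label{eq-zeta}
\iint|Du|^{p-1}|D\zeta|\dd\nu<\infty.
\end{equation}
Indeed, use H\"older's inequality on an annulus around $\supp\nabla\zeta$, and $u\in L^{p-1}$ for the remaining pairs; see also \cite[Lemma~2.10]{KL24}.

\begin{lemma}\label{lem-apriori}
Assume \textup{(S)}. Then $f\in L^1(B_{2R})$, and for $N\ge1$ and $0<|z|<R$,
\begin{equation}\label{eq-apriori}
[T_Nu]_{B_R}^p\le CN,\qquad |u(z)|+|z|^\alpha[u]_{C^\alpha(B_{|z|/4}(z))}\le C\Gamma(z).
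\end{equation}
Moreover, if $A_{M,L}\subset B_R$, then with $C$ independent of $M$ and $L$,
\begin{equation}\label{eq-fluxM}
\iint|Du|^{p-1}|D\eta_M|\dd\nu\le C\Big(\frac{1+\sup_{A_{M,L}}|u|}{M}\Big)^{1/p'}+CL^{-\beta}.
\end{equation}
\end{lemma}

\begin{proof}
Let $F(N)=1+\int_{B_{2R}\cap\{u<N\}}|f|$. This is finite because $u\ge-C\Gamma_1$ and $\Gamma_1^{p-1}\in L^{1/a}(B_{2R})$. For $M\ge 4N$ put
\[
w=(N-u)_+,\qquad h=\frac{\min\{w,2N\}}N+\frac wM,\qquad\chi=1-\eta_M,\qquad\varphi=\zeta\chi^ph.
\]
Since $w\le N+C\Gamma_1$, we have $0\le h\le C$ on $\{\chi>0\}$. Since $\varphi\ge0$ vanishes where $w=0$, we have $J(Dw)D\varphi\le-J(Du)D\varphi$. Testing with $\varphi$ therefore gives
\[
\iint J(Dw)D\varphi\dd\nu\le CF(N).
\]
Note that $\min\{w,2N\}=N-T_Nu$. By \eqref{eq-prod} and Young's inequality,
\begin{align*}
J(Dw)D(\chi^ph)&\ge\chi_\wedge^p\Big(\frac{|DT_Nu|^p}N+\frac{|Dw|^p}M\Big)-C|Dw|^{p-1}\big(\chi_\wedge^{p-1}|D\eta_M|+|D\eta_M|^p\big)\\
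&\ge\chi_\wedge^p\frac{|DT_Nu|^p}N-C(\Gamma_1)_\vee^{p-1}|D\eta_M|^p.
\end{align*}
Also $J(Dw)D\varphi\ge\zeta_\wedge J(Dw)D(\chi^ph)-C|Du|^{p-1}|D\zeta|$. We integrate, use Lemma~\ref{lem-cut} and \eqref{eq-zeta}, and let $M\to\infty$. This gives
\[
[T_Nu]_{B_R}^p\le CNF(N).
\]

For large $N$ the set $\{|u|\ge N\}$ lies in $B_R$. Its measure $m_N$ satisfies $m_N^{a_0}\le CF(N)N^{1-p}$ by Lemma~\ref{lem-level}, and $m_N\le CN^{1-p}$ since $u\in L^{p-1}$. By H\"older's inequality,
\[
F(2N)-F(N)\le CN^{p-1}m_N^a\le CF(N)N^{-(p-1)(a-a_0)}.
\]
Iterating over dyadic $N$ shows that $F$ is bounded. This proves that $f\in L^1(B_{2R})$ and gives the first bound in \eqref{eq-apriori}.

Lemma~\ref{lem-level} now gives, for large $N$, $m_N\le CN^{-n/\tau}$ if $sp<n$ and $m_N\le Ce^{-cN}$ if $sp=n$. So the symmetric decreasing rearrangement of $|u|$ is at most $C\Gamma_1$. For $\ell=|z|/2$, the Hardy--Littlewood rearrangement inequality yields
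\[
\ell^{-n}\int|u|^{p-1}\psi_{B_\ell(z)}\le C\int\Gamma_1(\ell y)^{p-1}\psi_{B_1}(y)\dd y\le C\Gamma(z)^{p-1}.
\]
Lemma~\ref{lem-sup} gives the second bound in \eqref{eq-apriori}.

Finally, let $N=1+\sup_{A_{M,L}}|u|$. Then $[u]_{A_{M,L}}^p\le[T_Nu]_{B_R}^p\le CN$. Estimate \eqref{eq-fluxM} follows from H\"older's inequality on $A_{M,L}^2$, the bound $|u|\le C\Gamma_1$ and Lemma~\ref{lem-cut}.
\end{proof}

A Green function exists by Lemma~\ref{lem-exist}. We fix one and call it $G$.

\begin{lemma}\label{lem-green}
We have $G\eqsim\Gamma$ near $0$.
\end{lemma}

\begin{proof}
The upper bound is \eqref{eq-apriori}. For large $M$ the function $\zeta-\eta_M$ is admissible in $B_1\setminus\{0\}$, so $\cE(G,\eta_M)=\cE(G,\zeta)=1$. Fix $L$ such that the last term in \eqref{eq-fluxM}, applied to $G$, is at most $1/2$. For all large $M$ we then find $z\in A_{M,L}$ with $G(z)\ge cM$. By \eqref{eq-harnack}, $G\ge cM$ on $\{\Gamma\ge LM\}$. Given a small $x$, take $M=\Gamma(x)/L$.
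\end{proof}

We decrease $R$ so that $G\eqsim\Gamma$ in $B_{2R}$. If $u$ satisfies (S), then $t=u/G$ is bounded in $B_{2R}\setminus\{0\}$. We extend $t$ by zero. By \eqref{eq-apriori}, for fixed $L$ and large $M$,
\begin{equation}\label{eq-ann}
[u]_{A_{M,L}}+[G]_{A_{M,L}}\le C_LM^{1/p}.
\end{equation}

\begin{lemma}\label{lem-quot}
Assume \textup{(S)} and fix $L\ge4$. Then, as $M\to\infty$,
\[
M^{1/p'}[t]_{A_{M,L}}\to0\qquad\text{and}\qquad\osc_{A_{M,L}}t\to0.
\]
\end{lemma}

\begin{proof}
For $x,y\in B_{2R}\setminus\{0\}$ consider the symmetric function
\[
\mathcal P=J(Du)Dt-J(DG)D\Big(\frac{|t|^p}p\Big)=\int_{t(y)}^{t(x)}\big(J(Du)-J(\lambda DG)\big)\dd\lambda.
\]
If $t(y)\le\lambda\le t(x)$, then
\[
Du-\lambda DG=G(x)(t(x)-\lambda)+G(y)(\lambda-t(y))\ge G_\wedge Dt.
\]
Hence $\mathcal P\ge0$. Since $t$ is bounded, \eqref{eq-J1} gives for every $\kappa>0$
\begin{equation}\label{eq-P}
G_\wedge^{p-1}|Dt|^p\le C\kappa|DG|^{p-1}|Dt|+C_\kappa\mathcal P.
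\end{equation}

Let $\xi=\zeta-\eta_M$. Test the equation for $u$ with $\xi t$ and the equation for $G$ with $\xi|t|^p/p$, and subtract. By \eqref{eq-prod},
\[
\iint\xi_\wedge\mathcal P\dd\nu\le C\iint\big(|Du|^{p-1}+|DG|^{p-1}\big)|D\xi|\dd\nu+C\|f\|_{L^1}.
\]
The right-hand side is bounded in $M$, by \eqref{eq-zeta}, \eqref{eq-apriori} and \eqref{eq-fluxM} with $L=4$. Thus $\mathcal P$ is $\nu$-integrable on $B_R^2$. Writing $A=A_{M,L}$, we conclude that $\iint_{A^2}\mathcal P\dd\nu\to0$.

Since $G_\wedge|Dt|\le|Du|+C|DG|$, \eqref{eq-ann} gives $[t]_A\le C_LM^{-1/p'}$. Hence $[G]_A^{p-1}[t]_A\le C_L$. Integrating \eqref{eq-P} over $A^2$, we get $\limsup_{M\to\infty}M^{p-1}[t]_A^p\le C_L\kappa$. As $\kappa$ is arbitrary, the first claim follows.

For the second, let $S_j=B_{2^{1-j}}\setminus B_{2^{-1-j}}$, and let $t_j$ be the mean of $t$ over $S_j$. By Jensen's inequality,
\[
e_j\coloneqq\Big(\fint_{S_j}|t-t_j|^p\Big)^{1/p}\le C2^{j(n-sp)/p}[t]_{S_j}.
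\]
Consecutive annuli overlap, so $|t_j-t_{j+1}|\le C(e_j+e_{j+1})$. Let $I$ be the interval of integers $j$ for which $S_j$ meets $A$. These annuli lie in $A_{M,L'}$ for some $L'$ independent of $M$. Moreover $\sum_{j\in I}2^{j\tau}\le C_LM$: the sum is geometric if $sp<n$, and it has at most $C_LM$ terms, all equal to $1$, if $sp=n$. H\"older's inequality and the first claim give
\[
\sum_{j\in I}e_j\le C_LM^{1/p'}[t]_{A_{M,L'}}\to0.
\]
So $\max_{i,j\in I}|t_i-t_j|\to0$. By \eqref{eq-apriori} and Lemma~\ref{lem-green}, the functions $t(2^{-j}\,\cdot\,)$ are uniformly H\"older continuous on $S_0$ for large $j$. Therefore $\max_Ie_j\to0$ implies $\max_{j\in I}\sup_{S_j}|t-t_j|\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-iso}]
By Lemma~\ref{lem-loc}, we may assume (S) in the proofs of (a)--(c).

(a) The number
\[
K=\cE(u,\eta_M)-\int f\eta_M
\]
does not depend on $M$ for large $M$, since the difference of two such cut-offs is admissible. Let $x\to0$, and put $M=\Gamma(x)$, $\lambda=t(x)$ and $A=A_{M,L}$, with $L$ fixed. The numbers $\lambda$ are bounded. By Lemma~\ref{lem-quot} and \eqref{eq-ann},
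\[
[u-\lambda G]_A\le[G]_A\osc_At+[t]_A\sup_AG=o(M^{1/p}).
\]
Since $\cE(G,\eta_M)=1$ and $f\in L^1$,
\[
K-J(\lambda)=\iint\big(J(Du)-J(\lambda DG)\big)D\eta_M\dd\nu+o(1).
\]
By Lemma~\ref{lem-cut}, the part outside $A^2$ is at most $CL^{-\beta}$ in absolute value. By \eqref{eq-J2}, the part over $A^2$ is at most
\[
C\big(\kappa[G]_A^{p-1}+C_\kappa[u-\lambda G]_A^{p-1}\big)[\eta_M]_{\R^n}\le C_L\kappa+o(1).
\]
Let $x\to0$, then $\kappa\to0$, and then $L\to\infty$. We obtain $J(t(x))\to K$. This proves (a), with $J(\gamma)=K$.

(b) The integrability of $b(\cdot,u)$ follows from that of $f$. We claim that $|Du|^{p-1}|x-y|$ is $\nu$-integrable on $B_{R/4}^2$. A pair with $|x|\le|y|\le2|x|$ lies in $S_j^2$ for some $S_j\subset B_R$. By H\"older's inequality and \eqref{eq-apriori}, the integral over $S_j^2$ is at most
\[
C\Big(\sup_{S_j}\Gamma\Big)^{1/p'}2^{-j(n-sp)/p-j}\le Cj2^{-j},
\]
which is summable. The pairs with $|y|>2|x|$ contribute at most $C\int_{B_R}|y|^{1-sp}\Gamma(y)^{p-1}\dd y<\infty$. This proves the claim.

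Consequently $\cE(u,\varphi)$ converges absolutely for every Lipschitz $\varphi$ supported in $B_{R/8}$. If $\varphi(0)=0$, then $\varphi-T_\delta\varphi$ is admissible and $|D(\varphi-T_\delta\varphi)|\le|D\varphi|$. Letting $\delta\to0$ gives $\cE(u,\varphi)=\int f\varphi$. In general we apply this to $\varphi-\varphi(0)\eta_M$, and find $\cE(u,\varphi)-\int f\varphi=K\varphi(0)$. A partition of unity completes the proof of (b).

(c) If the singularity is removable, then $u$ is bounded near $0$, so $\gamma=0$. Conversely, let $\gamma=0$. Then $\sup_{A_{M,L}}|u|=o(M)$ for each $L$, so \eqref{eq-fluxM} shows that $\iint|Du|^{p-1}|D\eta_M|\dd\nu\to0$. Since $|u|\le C\Gamma_1$ and $a>(n-sp)/n$, we have $u\in L^\theta(B_R)$ for some $\theta$ with $a\theta>p-1$. Lemma~\ref{lem-flux} applies with $\chi_j=1-\eta_j$.

(d) Here $u$ is the original solution, without localization. Let $\gamma<\lambda<\gamma+1$ and $w=u-\lambda G$. By (a), $w\to-\infty$ at $0$. Take $N$ large, independently of $\lambda$, so that $w\le N$ on $B_R\setminus B_{R/2}$ and $|\lambda G|\le N/2$ outside $B_R$. Then $\varphi=(w-N)_+\one_{B_R}$ is admissible for both $u$ and $\lambda G$. On $B_R^2$ we have $(J(Du)-J(\lambda DG))D\varphi\ge0$. Subtracting the two equations therefore gives
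\begin{equation}\label{eq-comp}
\int_{B_{R/2}}\varphi(x)I(x)\dd x\le0,\qquad I(x)=\int_{\R^n\setminus B_R}\big(J(Du)-J(\lambda DG)\big)k(x,y)\dd y.
\end{equation}

Suppose that $\varphi(x)>0$ and $y\notin B_R$. Put $z=\lambda DG$, $Z=|\lambda G(x)|+N$ and $\bar p=\max\{1,p-1\}$. Then $Du\ge z+N-w(y)$, and $|z|+h\eqsim|\lambda G(x)|+h$ for all $h\ge N/2$. By \eqref{eq-J},
\[
J(Du)-J(z)\ge\begin{cases}cZ^{p-2}N&\text{if }w(y)\le N/2,\\ 0&\text{if }N/2<w(y)\le N,\\ -CZ^{p-2}N\,(w(y)/N)^{\bar p}&\text{if }w(y)>N.\end{cases}
\]
In the last case we used $Z\le|\lambda G(x)|+w(y)\le Zw(y)/N$. Since $w\le w_0\coloneqq u-\gamma G$,
\[
I(x)\ge Z^{p-2}N\int_{\R^n\setminus B_R}\Big(c\one_{\{w_0\le N/2\}}-CN^{-\bar p}(w_0)_+^{\bar p}\Big)\frac{\dd y}{|y|^{n+sp}}.
\]
By the integrability assumption, the last integral is positive for a large $N$ independent of $\lambda$. Then \eqref{eq-comp} forces $\varphi=0$. Letting $\lambda\downarrow\gamma$ gives $u\le\gamma G+N$ in $B_R$. The same argument applied to $-u$ proves (d).

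It remains to prove uniqueness. Let $G'$ be another Green function. By (a) and (b), $G'/G\to1$ at $0$. For $\lambda>1$, the function $\varphi=(G'-\lambda G)_+$ therefore vanishes near $0$. It also vanishes outside $B_1$ and belongs to $W^{s,p}(\R^n)$. By dilation and mollification, it is a $W^{s,p}(\R^n)$-limit of functions in $C_c^\infty(B_1\setminus\overline B_\rho)$ for some $\rho>0$. Both $G$ and $G'$ belong to $L^{p-1}(\R^n)\cap W^{s,p}(\R^n\setminus\overline B_{\rho/2})$, so we may pass to the limit in their equations. This gives
\[
\iint\big(J(DG')-J(\lambda DG)\big)D\varphi\dd\nu=0.
\]
The integrand is positive wherever $D\varphi\ne0$. Hence $\varphi=0$, and letting $\lambda\downarrow1$ gives $G'\le G$. By symmetry, $G'=G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In (i) we have $\gamma\ge0$, and in (ii) we have $\gamma=0$. Both statements follow from Theorem~\ref{thm-iso}(a),(c) and $G\eqsim\Gamma$. In (iii), $\Gamma$ itself solves $\cL\Gamma=0$ away from the origin \cite{DPQ26}. Theorem~\ref{thm-iso}, applied to $\Gamma$, gives $\Gamma=\gamma_0G+O(1)$ with $\gamma_0>0$. The claims follow with $c=\gamma/\gamma_0$.
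\end{proof}

\end{document}
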